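\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\lsp}{\operatorname{span}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[The Fell bundle of a graph of $C^*$-correspondences]
{A short proof of the Fell bundle theorem for graphs of
$C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

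\begin{abstract}
We give a short proof of the theorem of Deaconu, Kumjian, Pask and
Sims that the $C^*$-algebra of a regular $\Lambda$-system of
$C^*$-correspondences is the reduced cross-sectional algebra of a
saturated Fell bundle over the path groupoid $\Gg_\Lambda$. We
describe the bundle by germs of compact operators, so that its
algebraic axioms hold coordinatewise. We then verify the universal
property directly in the reduced algebra, by passing positivity
through finite matrices over the coefficient algebra. The proof uses
no gauge action and no fixed-point algebra, and the gauge-invariant
uniqueness theorem is a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} defined the $C^*$-algebra of a higher-rank
graph $\Lambda$ by generators and relations, and then identified it
with the $C^*$-algebra of the path groupoid $\Gg_\Lambda$. Pimsner's
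algebras \cite{Pim}, and Fowler's extension of them to product systems
\cite{Fow}, have similar presentations but allow noncommutative
coefficients. Deaconu, Kumjian, Pask and Sims \cite{DKPS} brought the
two theories together. They place a $C^*$-algebra at each vertex of
$\Lambda$ and a $C^*$-correspondence on each path, and attach a
Cuntz-Pimsner algebra $C^*(A,X,\chi)$ to each regular system of this
kind. Their main theorem says that the groupoid description survives:
there is a saturated Fell bundle $E_X$ over $\Gg_\Lambda$ such that
$C^*(A,X,\chi)\cong C^*_r(\Gg_\Lambda,E_X)$
\cite[Theorems 4.3.1 and 4.3.6]{DKPS}.

In the original proof, the fibres of $E_X$ are corners of inductive
limits of linking algebras, and products are computed with minimal
common extensions of paths. Injectivity of the map from
$C^*(A,X,\chi)$ to $C^*_r(\Gg_\Lambda,E_X)$ comes from a
gauge-invariant uniqueness theorem. This in turn needs a gauge action
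on each algebra, a faithful conditional expectation, and a description
of the fixed-point algebra as an inductive limit.

Here we prove the same theorem without these ingredients. Instead of
analysing the universal algebra, we show that the reduced algebra is
universal. The idea is as follows. Suppose that a $*$-polynomial in
the generators is positive in $C^*_r(\Gg_\Lambda,E_X)$. Its
coefficients between generators of large degree form positive matrices
over the coefficient algebra, and these matrices can be computed from
the relations alone. In any other covariant representation they say
that the Toeplitz matrices of the polynomial are positive, and
Fej\'er's average then shows that the polynomial itself is positive.
This argument (Theorem~\ref{thm:compare}) takes the place of the
uniqueness theorem. The construction of the bundle also becomes short
once we index the approximants to every fibre by the same directed set
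$\NN^k$, since the operations are then coordinatewise. We obtain the
bundle in Theorem~\ref{thm:bundle} and the isomorphism in
Theorem~\ref{thm:iso}. No result of \cite{DKPS} is used, and nothing
is assumed to be unital or separable.

We now explain what we owe to earlier work. The bundle, its generating
sections and the formula for the isomorphism are those of \cite{DKPS},
and our topology comes, as theirs does, from Fell's existence theorem
for Banach bundles. Inductive limits of compact operators indexed by
degree are used to build Fell bundles over groups in \cite{AM,KS}.
Fell bundles over a different groupoid are associated to product
systems in \cite{RRS}.

The passage from positive Toeplitz matrices to a positive symbol is
classical. It underlies the usual proof that the full and reduced
crossed products by an amenable group agree, and the extensions of
that result to Fell bundles in \cite{Exel,SW}. The closest relative of
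our argument that we know is the finite section method which Skalski
and Zacharias \cite{SZ} use to obtain approximation properties of
Pimsner algebras. We read covariance as a density condition, following
\cite[Section~2]{AM}. Finally, the conclusion of
Theorem~\ref{thm:compare} is a form of the co-universal property
studied in \cite{CLSV}. The proof there, like Kakariadis' short proof
of gauge-invariant uniqueness for one correspondence \cite{Kak},
analyses the fixed-point algebra. What we contribute is a proof that
avoids this analysis.

\smallskip

Section~\ref{sec:prelims} fixes notation and states the general facts
that we quote. Section~\ref{sec:reps} contains the positivity
argument. In Section~\ref{sec:bundle} we build the bundle and prove
the main results, and Section~\ref{sec:examples} shows what the proof
becomes in two familiar cases.

\section{Preliminaries}\label{sec:prelims}

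\subsection{Higher-rank graphs and the path groupoid}\label{sec:graphs}

Our reference is \cite[Sections 1 and 2]{KP}. A \emph{$k$-graph} is a
countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such
that each path of degree $m+n$ factors uniquely as $\mu\nu$ with
$d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n=d^{-1}(n)$ and
$v\Lambda^n=\{\lambda\in\Lambda^n:r(\lambda)=v\}$. Throughout,
$\Lambda$ is row-finite with no sources, meaning that each
$v\Lambda^n$ is finite and nonempty.

An infinite path $x\in\Lambda^\infty$ is a compatible family of
segments $x(m,n)\in\Lambda^{n-m}$, where $m\le n$ in $\NN^k$. We write
$x[m]:=x(0,m)$, and $\sigma^m$ for the shift which deletes $x[m]$. The
path groupoid is
\[
\Gg=\Gg_\Lambda=\{(x,m-m',y):x,y\in\Lambda^\infty,\ m,m'\in\NN^k,\
\sigma^m x=\sigma^{m'}y\},
\]
with product $(x,n,y)(y,n',z)=(x,n+n',z)$. It is Hausdorff and
\'etale. Its topology has a basis consisting of the nonempty compact
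open bisections
\[
Z(\lambda,\mu)=\{(\lambda z,d(\lambda)-d(\mu),\mu z):
z\in\Lambda^\infty,\ r(z)=s(\lambda)\},\qquad s(\lambda)=s(\mu).
\]
For each $p\in\NN^k$, the sets $Z(\lambda\nu,\mu\nu)$ with
$\nu\in s(\lambda)\Lambda^p$ partition $Z(\lambda,\mu)$.

A statement holds \emph{for large $m$} if it holds for all $m$ above
some $m_0\in\NN^k$. Finitely many such statements hold simultaneously
for large $m$. If $g=(x,n,y)\in\Gg$, then $m+n\ge0$ and
$\sigma^{m+n}x=\sigma^my$ for large $m$. The sets $Z(x[m+n],y[m])$,
for $m$ with these two properties, are exactly the basic sets
containing $g$, and they decrease as $m$ increases.

\subsection{$\Lambda$-systems of $C^*$-correspondences}

We follow \cite{Lan} for Hilbert modules. Inner products are linear in
the second variable, and
$\theta_{\xi,\eta}(\zeta)=\xi\langle\eta,\zeta\rangle$.

\begin{dfn}[{\cite[Definitions 3.1.1 and 3.1.2]{DKPS}}]
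A \emph{regular $\Lambda$-system} $(A,X,\chi)$ consists of
\begin{itemize}
\item a $C^*$-algebra $A_v$ for each $v\in\Lambda^0$;
\item for each $\lambda\in\Lambda$, a full Hilbert
$A_{s(\lambda)}$-module $X_\lambda$ with a nondegenerate left action
given by an injective homomorphism
$\phi_\lambda:A_{r(\lambda)}\to\Kk(X_\lambda)$; and
\item isomorphisms of correspondences
$\chi_{\lambda,\mu}:X_\lambda\otimes_{A_{s(\lambda)}}X_\mu\to
X_{\lambda\mu}$ for $s(\lambda)=r(\mu)$.
\end{itemize}
Each $X_v$ is required to be the identity correspondence $A_v$. The
product $\xi\eta:=\chi_{\lambda,\mu}(\xi\otimes\eta)$ is required to be
associative, and to be the module action when $\lambda$ or $\mu$ is a
vertex.
\end{dfn}

We fix such a system for the rest of the paper. Suppose that
$s(\lambda)=s(\mu)=r(\nu)$. An operator $T\in\Ll(X_\mu,X_\lambda)$
induces
\[
T\otimes1_\nu\in\Ll(X_{\mu\nu},X_{\lambda\nu}),\qquad
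(T\otimes1_\nu)(\eta\zeta)=(T\eta)\zeta .
\]
This operation is linear and contractive, and preserves compositions
and adjoints \cite[Chapter~4]{Lan}. By associativity,
$(T\otimes1_\nu)\otimes1_\alpha=T\otimes1_{\nu\alpha}$.

For $\xi\in X_\lambda$ define $l_\xi\in\Kk(X_{s(\lambda)},X_\lambda)$
by $l_\xi(a)=\xi a$. Then $l_\xi l_\eta^*=\theta_{\xi,\eta}$,
$l_\xi^*l_\eta=l_{\langle\xi,\eta\rangle}$ and
$(l_\xi\otimes1_\nu)\zeta=\xi\zeta$. In particular
$l_a\otimes1_\nu=\phi_\nu(a)$ for $a\in A_{r(\nu)}$.

\begin{lem}\label{lem:amplify}
The map $T\mapsto T\otimes1_\nu$ takes $\Kk(X_\mu,X_\lambda)$
isometrically into $\Kk(X_{\mu\nu},X_{\lambda\nu})$.
\end{lem}
\begin{proof}
The operators $\theta_{\xi a,\eta}$ span a dense subspace, and
$\theta_{\xi a,\eta}\otimes1_\nu=
(l_\xi\otimes1_\nu)\phi_\nu(a)(l_\eta\otimes1_\nu)^*$ is compact. If
$T\otimes1_\nu=0$, then $\phi_\nu(\langle T\eta,T\eta\rangle)=0$ for
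all $\eta$, so $T=0$. Hence the map is isometric on the $C^*$-algebra
$\Kk(X_\mu)$, and $\|T\otimes1_\nu\|^2=\|T^*T\otimes1_\nu\|=\|T\|^2$
in general.
\end{proof}

\subsection{The $C^*$-algebra of a $\Lambda$-system}

Let $A=\bigoplus_vA_v$ be the $c_0$-direct sum, and let $Y_n$ be the
Hilbert $A$-module $\bigoplus_{\lambda\in\Lambda^n}X_\lambda$, so that
$Y_0=A$. Put $\xi\eta=0$ when $\xi\in X_\lambda$, $\eta\in X_\mu$ and
$s(\lambda)\ne r(\mu)$. Unique factorisation shows that the product
induces unitaries $Y_m\otimes_AY_n\to Y_{m+n}$. So
$Y=\bigsqcup_nY_n$ is a product system with nondegenerate left actions
$\phi_n$. For $a\in A_v$ we have
$\phi_n(a)=\bigoplus_{\nu\in v\Lambda^n}\phi_\nu(a)$, and hence
$\phi_n(A)\subset\Kk(Y_n)$.

A \emph{representation} of $Y$ in a $C^*$-algebra $C$ is a
multiplicative map $\psi:Y\to C$ which is linear on each $Y_n$, is a
$*$-homomorphism on $A$, and satisfies
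$\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$ for
$\xi,\eta\in Y_n$. It is contractive on each $Y_n$, and it induces
homomorphisms $\psi^{(n)}:\Kk(Y_n)\to C$ with
$\psi^{(n)}(\theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$ \cite{Pim}. We
call $\psi$ \emph{covariant} if $\psi^{(n)}(\phi_n(a))=\psi(a)$ for
all $n\in\NN^k$ and $a\in A$.

By definition \cite[Definition~3.2.7]{DKPS}, $C^*(A,X,\chi)$ is
Fowler's algebra $\Oo_Y$. That is, it is generated by a covariant
representation $j_Y$, and each covariant representation $\psi$ equals
$\psi_*\circ j_Y$ for a homomorphism $\psi_*$. The restrictions of
$j_Y$ to $A_v$ and $X_\lambda$ are denoted $\pi^X_v$ and
$\rho^X_\lambda$.

\subsection{Fell bundles over groupoids}

A \emph{Fell bundle} over $\Gg$ \cite[2.1]{Kum} is a Banach bundle $E$
with a continuous associative multiplication, bilinear from
$E_g\times E_h$ to $E_{gh}$, and a continuous involution, conjugate
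linear from $E_g$ to $E_{g^{-1}}$, such that
\[
(ee')^*=e'^*e^*,\qquad\|ee'\|\le\|e\|\|e'\|,\qquad
\|e^*e\|=\|e\|^2,\qquad e^*e\ge0 .
\]
It is \emph{saturated} if $E_gE_h$ always spans a dense subspace of
$E_{gh}$. The continuous compactly supported sections form a
$*$-algebra $C_c(\Gg,E)$ under
$(ff')(g)=\sum_{hh'=g}f(h)f'(h')$ and $f^*(g)=f(g^{-1})^*$. This
algebra acts by convolution on the Hilbert
$C_0(\Gg^{(0)},E)$-module $L^2(\Gg,E)$, and $C^*_r(\Gg,E)$ is its
completion in the operator norm $\|\cdot\|_r$. We quote three general
facts.

\begin{enumerate}
\item[(F1)] \cite[II.13.18]{FD} Let $(E_g)_{g\in\Gg}$ be Banach spaces
and let $\Gamma$ be a vector space of sections. Suppose that
$g\mapsto\|f(g)\|$ is continuous for each $f\in\Gamma$, and that
$\{f(g):f\in\Gamma\}$ is dense in each $E_g$. Then $\bigsqcup_gE_g$
has a unique Banach bundle topology in which the elements of $\Gamma$
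are continuous.
\item[(F2)] \cite[II.13.12]{FD} In a Banach bundle, let
$e_i\in E_{g_i}$ and $e\in E_g$, where $g_i\to g$. If $e_i\to e$, then
$\|e_i-f(g_i)\|\to\|e-f(g)\|$ for each continuous section $f$.
Conversely, $e_i\to e$ if for every $\varepsilon>0$ there is a
continuous section $f$ with $\|e-f(g)\|<\varepsilon$ and, eventually,
$\|e_i-f(g_i)\|<\varepsilon$.
\item[(F3)] \cite[Proposition~3.6]{Kum} The $C^*$-algebra
$C_0(\Gg^{(0)},E)$ is a subalgebra of $C^*_r(\Gg,E)$, and restriction
of sections to $\Gg^{(0)}$ extends to a conditional expectation
$\Phi_E$ onto it.
\end{enumerate}

The map $\Phi_E$ is compression to the summand $C_0(\Gg^{(0)},E)$ of
$L^2(\Gg,E)$. So it is completely positive, and the standing
separability hypothesis of \cite{Kum} plays no part in (F3). If $f$ is
supported in a bisection, then $f^*f$ is supported in $\Gg^{(0)}$, and
the $C^*$-identity gives
\begin{equation}\label{eq:bisection}
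\|f\|_r=\|f\|_\infty .
\end{equation}

\section{Comparison of representations}\label{sec:reps}

\subsection{Polynomials in the generators}

By a \emph{polynomial} we mean an element $Q$ of the free unital
$*$-algebra on the set $Y$. We give a letter $\xi\in Y_n$ degree $n$
and its adjoint degree $-n$. Then $Q$ is a finite sum
$\sum_{\ell\in\ZZ^k}Q_\ell$ of homogeneous components. If $\psi$ is a
representation of $Y$ in $C$, we write $Q(\psi)$ for the value of $Q$
at $\psi$ in the unitisation of $C$.

The next lemma says that a polynomial acts on elements of large degree
in the same way in every representation.

\begin{lem}\label{lem:reduce}
For each polynomial $Q$ there is $N\in\NN^k$ with the following
property. If $n\ge N$, $\eta\in Y_n$ and $Q_\ell\ne0$, then
$n+\ell\ge0$ and there is $\eta^\ell\in Y_{n+\ell}$ such that
\[
Q_\ell(\psi)\psi(\eta)=\psi(\eta^\ell)
\quad\text{for every representation $\psi$ of $Y$.}
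\]
\end{lem}
\begin{proof}
Let $\xi\in Y_m$ and $n\ge m$. Left multiplication
$L_\xi:Y_{n-m}\to Y_n$ is adjointable, with
$L_\xi^*(\xi'\zeta)=\langle\xi,\xi'\rangle\zeta$ for $\xi'\in Y_m$ and
$\zeta\in Y_{n-m}$. Such products $\xi'\zeta$ span a dense subspace of
$Y_n$, so $\psi(\xi)^*\psi(\eta)=\psi(L_\xi^*\eta)$ for all
$\eta\in Y_n$. We also have $\psi(\xi)\psi(\eta)=\psi(\xi\eta)$, with
no condition on the degrees.

Choose $N$ so that, in each monomial of $Q$, the degrees of the
letters that appear with a star add up to at most $N$. The two rules
then allow us to absorb the letters of each monomial into $\eta$, one
at a time from the right.
\end{proof}

We put $\eta^\ell=0$ when $Q_\ell=0$.

\subsection{The comparison theorem}

\begin{thm}\label{thm:compare}
Let $\tau$ be a representation of $Y$ in a $C^*$-algebra $B$ which is
injective on $A$. Suppose that there is a completely positive map
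$\Phi:B\to B$ which fixes $\tau(A)$ pointwise and satisfies
\begin{equation}\label{eq:orth}
\Phi(\tau(\xi)^*\tau(\eta))=0
\quad\text{for $\xi\in Y_m$, $\eta\in Y_n$ and $m\ne n$.}
\end{equation}
Then for each covariant representation $\psi:Y\to C$ there is a
homomorphism $\Theta:C^*(\tau(Y))\to C$ with $\Theta\circ\tau=\psi$.
\end{thm}
\begin{proof}
We may assume that $C$ is generated by $\psi(Y)$ and acts faithfully
and nondegenerately on a Hilbert space $H$. Since $A$ acts
nondegenerately on both sides of each $Y_n$, the set $\psi(A)H$ spans
a dense subspace of $H$. By covariance, $\psi(A)$ lies in the closed
span of $\psi(Y_m)\psi(Y_m)^*$. Hence
\begin{equation}\label{eq:dense}
H_m:=\lsp\psi(Y_m)H\quad\text{is dense in $H$ for every $m\in\NN^k$.}
\end{equation}

It suffices to show that $\|P(\psi)\|\le\|P(\tau)\|$ for every
polynomial $P$ without constant term. Put
$Q=\|P(\tau)\|^2\,1-P^*P$. Then $Q(\tau)\ge0$, and we must show that
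$Q(\psi)\ge0$ on $H$.

Take $N$ as in Lemma~\ref{lem:reduce}, and take finitely many
$\xi_i\in Y_{m_i}$ with $m_i\ge N$. Put
$a_{ij}=\langle\xi_i,\xi_j^{m_i-m_j}\rangle\in A$. The lemma
and~\eqref{eq:orth} give
\begin{align*}
\tau(a_{ij})&=\sum_\ell\Phi\big(\tau(\xi_i)^*\tau(\xi_j^\ell)\big)
 =\Phi\big(\tau(\xi_i)^*Q(\tau)\tau(\xi_j)\big),\\
\psi(a_{ij})&=\psi(\xi_i)^*Q_{m_i-m_j}(\psi)\psi(\xi_j).
\end{align*}
Since $Q(\tau)\ge0$ and $\Phi$ is completely positive, the matrix
$(\tau(a_{ij}))$ is positive. Since $\tau$ is injective on $A$, the
matrix $(a_{ij})$ is positive, and therefore so is $(\psi(a_{ij}))$.
Thus for all $h_i\in H$,
\[
\sum_{i,j}\big\langle\psi(\xi_i)h_i,\,
Q_{m_i-m_j}(\psi)\,\psi(\xi_j)h_j\big\rangle\ge0 .
\]
Collecting the vectors $\psi(\xi_i)h_i$ according to the value of
$m_i$, we obtain
\[
\sum_{m,n\in F}\langle w_m,Q_{m-n}(\psi)w_n\rangle\ge0
\quad\text{for all finite $F\subset N+\NN^k$ and all $w_m\in H_m$.}
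\]

By~\eqref{eq:dense} this remains true for all $w_m\in H$, so we may
take every $w_m$ to be the same vector $h$. Take
$F=N+\{1,\dots,R\}^k$ and divide by $R^k$. Counting the pairs $(m,n)$
with $m-n=\ell$, we find that for large $R$,
\[
\sum_{\ell}\ \prod_{i=1}^k\Big(1-\frac{|\ell_i|}{R}\Big)\,
\langle h,Q_\ell(\psi)h\rangle\ge0 ,
\]
where the sum is over the finitely many $\ell$ with $Q_\ell\ne0$.
Letting $R\to\infty$ gives $\langle h,Q(\psi)h\rangle\ge0$.
\end{proof}

\subsection{Gauge-invariant uniqueness}

We shall not need \cite[Theorem~3.3.1]{DKPS}, but it is now immediate.

\begin{cor}
Let $\psi:Y\to B$ be a covariant representation which is injective on
each $A_v$. Suppose that $\beta$ is a strongly continuous action of
$\TT^k$ on $B$ such that $\beta_z(\psi(\xi))=z^n\psi(\xi)$ for
$\xi\in Y_n$. Then $\psi_*:C^*(A,X,\chi)\to B$ is injective.
\end{cor}
\begin{proof}
The map $\psi$ is injective on the direct sum $A$. Apply
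Theorem~\ref{thm:compare} with $\tau=\psi$ and
$\Phi=\int_{\TT^k}\beta_z\,dz$ to the covariant representation $j_Y$.
The resulting homomorphism is a left inverse for $\psi_*$.
\end{proof}

\section{The Fell bundle of germs}\label{sec:bundle}

\subsection{The fibres and their operations}

\begin{dfn}
A \emph{germ} at $g=(x,n,y)\in\Gg$ is a family $\bT=(T_m)$, defined
for large $m$, such that
\[
T_m\in\Kk(X_{y[m]},X_{x[m+n]})\quad\text{and}\quad
T_{m+p}=T_m\otimes1_{y(m,m+p)}\quad\text{for $p\in\NN^k$.}
\]
Families which agree for large $m$ are identified. By
Lemma~\ref{lem:amplify}, $\|\bT\|:=\|T_m\|$ does not depend on $m$. We
write $E_g$ for the completion of the normed space of germs at $g$.
\end{dfn}

Thus $E_g$ is the inductive limit of the spaces $\Kk(X_\mu,X_\lambda)$
over the pairs with $g\in Z(\lambda,\mu)$. For germs $\bS$ at
$g=(x,n,y)$ and $\bT$ at $h=(y,n',z)$, put
\begin{equation}\label{eq:ops}
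(\bS\bT)_m=S_{m+n'}T_m,\qquad(\bS^*)_m=(S_{m-n})^* .
\end{equation}

\begin{lem}\label{lem:axioms}
These formulas extend to maps $E_g\times E_h\to E_{gh}$ and
$E_g\to E_{g^{-1}}$ which satisfy all the algebraic, norm and
positivity axioms for a Fell bundle. Moreover, $E_gE_h$ spans a dense
subspace of $E_{gh}$.
\end{lem}
\begin{proof}
For large $m$ we have $\sigma^{m+n'+n}x=\sigma^{m+n'}y=\sigma^mz$.
Since $T\mapsto T\otimes1_\nu$ preserves compositions and adjoints,
\eqref{eq:ops} defines germs at $gh$ and $g^{-1}$. On germs, each
axiom is, coordinate by coordinate, the same statement about
adjointable operators. For instance, $(\bS^*\bS)_m=S_m^*S_m$ shows
that $\bS^*\bS$ has norm $\|\bS\|^2$ and is positive in the
$C^*$-algebra $E_{(y,0,y)}=\varinjlim\Kk(X_{y[m]})$. The operations
and the axioms pass to the completions by continuity.

For the last statement, let $m$ be large. The module $X_{y[m+n']}$ is
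full, and
$\theta_{\xi,\eta}\theta_{\eta',\zeta}=
\theta_{\xi\langle\eta,\eta'\rangle,\zeta}$. So products of compact
operators which factor through $X_{y[m+n']}$ span a dense subspace of
$\Kk(X_{z[m]},X_{x[m+n'+n]})$.
\end{proof}

\subsection{Sections and topology}

For $s(\lambda)=s(\mu)$ and $T\in\Kk(X_\mu,X_\lambda)$, we define a
section $f_T=f_T^{\lambda,\mu}$ which vanishes off $Z(\lambda,\mu)$.
Its value at $(\lambda z,d(\lambda)-d(\mu),\mu z)$ is the germ whose
coordinate at $d(\mu)+p$ is $T\otimes1_{z[p]}$. The following rules
can be read off from the definitions.
\begin{enumerate}
\item[(S1)] The map $T\mapsto f_T$ is linear, and $\|f_T(g)\|=\|T\|$
for $g\in Z(\lambda,\mu)$. A germ $\bT$ at $g$ equals $f_{T_m}(g)$ for
large $m$.
\item[(S2)] For $p\in\NN^k$ we have
$f_T=\sum_{\nu\in s(\lambda)\Lambda^p}f_{T\otimes1_\nu}$, and the term
indexed by $\nu$ is the restriction of $f_T$ to
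$Z(\lambda\nu,\mu\nu)$.
\item[(S3)] If $S\in\Kk(X_\mu,X_\lambda)$ and $T\in\Kk(X_\nu,X_\mu)$,
then $f_S(g)^*=f_{S^*}(g^{-1})$ and $f_S(g)f_T(h)=f_{ST}(gh)$ for
composable $g\in Z(\lambda,\mu)$ and $h\in Z(\mu,\nu)$.
\end{enumerate}

Let $\Gamma$ be the span of all the $f_T$, and fix $f\in\Gamma$ and
$g=(x,n,y)$. Basic sets are open and closed. So for large $m$, the set
$Z(x[m+n],y[m])$ is contained in or disjoint from each of the basic
sets which carry the terms of $f$. By (S2), $f$ agrees on this set
with a single $f_T$, and hence $\|f(\cdot)\|$ is locally constant. By
(S1) and (F1), there is a unique topology on
\[
E=E_X:=\bigsqcup_{g\in\Gg}E_g
\]
which makes it a Banach bundle and makes every $f_T$ continuous.

\begin{rmk}
This is the bundle of \cite{DKPS}, with the same sections
$f_T^{\lambda,\mu}$. Its fibres are the inductive limits in
Corollary~4.1.6 of that paper, (S3) is the rule which determines the
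operations in Lemmas 4.2.3 and~4.2.4, and the topology is the one in
Proposition~4.2.7.
\end{rmk}

\begin{lem}\label{lem:approx}
Each $f\in C_c(\Gg,E)$ is a finite sum of continuous sections
supported in basic sets. If $f$ is supported in $Z(\lambda,\mu)$, then
it is a uniform limit of elements of $\Gamma$ supported in
$Z(\lambda,\mu)$.
\end{lem}
\begin{proof}
The first statement holds because finitely many basic sets cover the
support, and these sets are open and closed. For the second, fix
$\varepsilon>0$. By (S1), (S2) and continuity, each point of
$Z(\lambda,\mu)$ lies in a set $Z(\lambda\nu,\mu\nu)$ on which
$\|f-f_T\|<\varepsilon$ for some
$T\in\Kk(X_{\mu\nu},X_{\lambda\nu})$. Pass to a finite subcover and
let $p$ dominate the degrees of the paths $\nu$ that occur. Refining
by (S2), we obtain for each $\nu\in s(\lambda)\Lambda^p$ an operator
$T_\nu\in\Kk(X_{\mu\nu},X_{\lambda\nu})$ with
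$\|f-f_{T_\nu}\|<\varepsilon$ on $Z(\lambda\nu,\mu\nu)$. These sets
partition $Z(\lambda,\mu)$, so
$\|f-\sum_\nu f_{T_\nu}\|_\infty\le\varepsilon$.
\end{proof}

\subsection{The main results}

\begin{thm}\label{thm:bundle}
With the operations~\eqref{eq:ops}, the Banach bundle $E_X$ is a
saturated Fell bundle over $\Gg_\Lambda$.
\end{thm}
\begin{proof}
After Lemma~\ref{lem:axioms}, only continuity of the operations
remains. Let $e_i\to e$ and $e_i'\to e'$ be nets lying over composable
pairs $(g_i,h_i)\to(g,h)$, and fix $\varepsilon>0$. Choose germs
within $\varepsilon$ of $e$ and $e'$. Taking their coordinates as
in~\eqref{eq:ops} for a large $m$, we write them as $f_S(g)$ and
$f_T(h)$ with $S\in\Kk(X_\mu,X_\lambda)$ and $T\in\Kk(X_\nu,X_\mu)$,
where $g\in Z(\lambda,\mu)$ and $h\in Z(\mu,\nu)$.

Eventually $g_i\in Z(\lambda,\mu)$ and $h_i\in Z(\mu,\nu)$, and, by
(F2), $\|e_i-f_S(g_i)\|<\varepsilon$ and
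$\|e_i'-f_T(h_i)\|<\varepsilon$. Then (S3) gives
\[
\|e_ie_i'-f_{ST}(g_ih_i)\|<\varepsilon(\|e\|+\|e'\|+3\varepsilon)
\quad\text{and}\quad
\|e_i^*-f_{S^*}(g_i^{-1})\|<\varepsilon .
\]
The same bounds hold with the subscript $i$ removed. By (F2),
$e_ie_i'\to ee'$ and $e_i^*\to e^*$.
\end{proof}

\begin{prop}\label{prp:t}
There is a covariant representation $t$ of $Y$ in $C^*_r(\Gg,E)$ such
that $t(\xi)=f_{l_\xi}^{\lambda,s(\lambda)}$ for $\xi\in X_\lambda$.
It is injective on $A$, and its image generates $C^*_r(\Gg,E)$.
\end{prop}
\begin{proof}
Let $S\in\Kk(X_\mu,X_\lambda)$ and $T\in\Kk(X_\nu,X_{\mu'})$, with
$d(\mu)=d(\mu')$. If $\mu\ne\mu'$, no element of $Z(\lambda,\mu)$ is
composable with an element of $Z(\mu',\nu)$. If $\mu=\mu'$,
composition is a bijection from the composable pairs onto
$Z(\lambda,\nu)$. So (S3), (S1) and~\eqref{eq:bisection} give
\[
f_Sf_T=\delta_{\mu,\mu'}f_{ST},\qquad f_S^*=f_{S^*},\qquad
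\|f_S\|_r=\|S\|.
\]
Together with (S2), this shows that for $\xi\in X_\lambda$ and
$\eta\in X_\mu$,
\begin{align}
t(\xi)t(\eta)&=\textstyle\sum_{\nu\in s(\lambda)\Lambda^{d(\mu)}}
  f_{l_\xi\otimes1_\nu}f_{l_\eta}=t(\xi\eta),\label{eq:t1}\\
t(\xi)^*t(\eta)&=\delta_{\lambda,\mu}\,t(\langle\xi,\eta\rangle)
  \quad\text{if $d(\lambda)=d(\mu)$},\label{eq:t2}\\
t(\xi)t(\eta)^*&=f_{\theta_{\xi,\eta}}
  \quad\text{if $s(\lambda)=s(\mu)$}.\label{eq:t3}
\end{align}
The restrictions of $t$ to the $A_v$ are isometric $*$-homomorphisms
with orthogonal ranges, so they extend to an isometric
$*$-homomorphism on $A$. By~\eqref{eq:t2}, $t$ then extends to a
linear isometry on each $Y_n$. By \eqref{eq:t1} and~\eqref{eq:t2}, the
extension is a representation.

By~\eqref{eq:t3} and continuity, $t^{(n)}(T)=f_T$ whenever
$\nu\in\Lambda^n$ and $T\in\Kk(X_\nu)\subset\Kk(Y_n)$. So for
$a\in A_v$, (S2) gives
\[
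t^{(n)}(\phi_n(a))=\sum_{\nu\in v\Lambda^n}f_{l_a\otimes1_\nu}
=f_{l_a}=t(a),
\]
and $t$ is covariant. Finally, \eqref{eq:t3} shows that $C^*(t(Y))$
contains every $f_T$. It therefore contains $C_c(\Gg,E)$, by
Lemma~\ref{lem:approx} and~\eqref{eq:bisection}.
\end{proof}

\begin{thm}\label{thm:iso}
For every regular $\Lambda$-system $(A,X,\chi)$ there is an
isomorphism $\Psi:C^*(A,X,\chi)\to C^*_r(\Gg_\Lambda,E_X)$ such that
\[
\Psi(\pi^X_v(a))=f^{v,v}_{l_a}\quad\text{and}\quad
\Psi(\rho^X_\lambda(\xi))=f^{\lambda,s(\lambda)}_{l_\xi}
\]
for all $v\in\Lambda^0$, $a\in A_v$, $\lambda\in\Lambda$ and
$\xi\in X_\lambda$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:t}, $\Psi:=t_*$ is a surjective homomorphism
which satisfies these formulas. The expectation $\Phi_E$ of (F3) fixes
$t(A)$ pointwise. For $\xi\in X_\lambda$ and $\eta\in X_\mu$, the
section $t(\xi)^*t(\eta)$ is supported on triples whose middle entry
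is $d(\mu)-d(\lambda)$. So it vanishes on $\Gg^{(0)}$ if
$d(\lambda)\ne d(\mu)$, and \eqref{eq:orth} follows by linearity and
continuity. Theorem~\ref{thm:compare}, with $\tau=t$ and $\psi=j_Y$,
now gives a homomorphism $\Theta$ with $\Theta\circ t=j_Y$. Hence
$\Theta\circ\Psi$ is the identity, and $\Psi$ is injective.
\end{proof}

\begin{rmk}
We used fullness of the $X_\lambda$ only to prove that $E_X$ is
saturated. Without it, $E_X$ is still a Fell bundle and
Theorem~\ref{thm:iso} still holds. We also did not need to know in
advance that $j_Y$ is injective. That fact, which \cite{DKPS} takes
from \cite{SY}, follows from Proposition~\ref{prp:t}.
\end{rmk}

\section{Examples}\label{sec:examples}

\subsection{Higher-rank graph $C^*$-algebras}

Let every $A_v$ and every $X_\lambda$ be $\CC$, with the usual
product. A germ is then a scalar, $E_X=\Gg_\Lambda\times\CC$, and $t$
sends $1\in X_\lambda$ to the indicator function of
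$Z(\lambda,s(\lambda))$. Covariant representations correspond to
Cuntz-Krieger $\Lambda$-families. So Theorem~\ref{thm:iso} recovers
the isomorphism $C^*(\Lambda)\cong C^*_r(\Gg_\Lambda)$ of \cite{KP},
by an argument in which the AF core does not appear.

\subsection{Commuting unitaries}

Specialise further to $\Lambda=\NN^k$, so that $\Gg_\Lambda=\ZZ^k$. A
nondegenerate covariant representation is a $k$-tuple of commuting
unitaries, and $Q(t)$ is a trigonometric polynomial. If we take
$\xi_i=1\in Y_{m_i}$ in the proof of Theorem~\ref{thm:compare}, then
$(a_{ij})$ is a Toeplitz matrix of $Q(t)$. The proof becomes the
classical argument that a trigonometric polynomial which is
nonnegative on $\TT^k$ is positive at every $k$-tuple of commuting
unitaries.

\end{document}
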